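\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,tabularx,enumitem,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sg}{\mathscr{S}}
\newcommand{\problem}[2]{\par\smallskip
  \begin{tabularx}{0.93\textwidth}{lX}
    \textnormal{\textbf{Input:}} & #1\\
    \textnormal{\textbf{Question:}} & #2
  \end{tabularx}\par\smallskip\noindent}

\title{Automaton Semigroups and Groups: Short Undecidability Proofs for
Finiteness, Positive Relations and Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
D'Angeli, Rodaro and W\"achter proved that one cannot decide whether a
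bi-reversible and invertible partial automaton generates a finite semigroup.
Their proof rests on Lukkarila's theorem on 4-way deterministic tilings and,
through it, on the aperiodic tiles of Kari and Papasoglu. We give a short
reduction from the halting problem that uses no earlier tile set. It needs
two kinds of tiles, which are told apart by one congruence modulo three, and
it reproves Lukkarila's theorem along the way.

We also derive their other undecidability theorem, on positive relations in
automaton groups, directly from Post's Correspondence Problem. Finally, we
prove a statement whose original proof was withdrawn: it is undecidable
whether a complete invertible automaton generates a free semigroup.
\end{abstract}

\section{Introduction}

A finite letter-to-letter transducer is a very small description of a
semigroup or a group, and basic properties of the generated structure can be
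impossible to read off from it. Gillibert \cite{Gil} showed this for the
finiteness of automaton semigroups, using Wang tiles that are determined by
the colors at one corner. Since groups are generated by complete invertible
automata, one wants to know which results of this kind survive when the
automaton is restricted. D'Angeli, Rodaro and W\"achter \cite{DRW} obtained
two. Finiteness remains undecidable for bi-reversible and invertible partial
automata \cite[Theorem~4.7]{DRW}, and it is undecidable whether a non-empty
product of states of a complete invertible automaton is the identity
\cite[Theorem~3.7]{DRW}. Their proof of a third statement, on the freeness of
the semigroup generated by such an automaton \cite[Theorem~3.12]{DRW}, was
withdrawn in an erratum. They later settled the freeness problem without the
invertibility requirement and listed the invertible case as open \cite{DRW24}.

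In both theorems, most of the work lies in a cited result. For finiteness,
this is Lukkarila's theorem \cite{Luk} that the tiling problem is undecidable
for tiles determined by each of their four corners. Lukkarila starts from the
aperiodic tiles of Kari and Papasoglu \cite{KP}, which refine those of
Robinson \cite{Rob}. He adds layers that draw a diagonal, simulate a
reversible Turing machine and distribute the simulation over the plane, all
while keeping the four determinisms. For positive relations, the cited result
is the undecidability of the Identity Correspondence Problem, due to Bell and
Potapov \cite{BP} (see also \cite{KNP}). Our purpose is to prove both
theorems in full without these results. The finiteness theorem is our main
concern.

Section~\ref{sec:rel} treats positive relations
(Theorem~\ref{thm:positive}) and freeness (Theorem~\ref{thm:free}). For the
former, we keep the affine automata of Brunner and Sidki \cite{BS} and
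\v{S}uni\'c and Ventura \cite{SV}, as in \cite{DRW}, and replace the theorem
of Bell and Potapov by a short lemma on free products. A free factor has been
used to control the order of generators before, for example in \cite{LS}.
Yang and Zhang \cite{YZ} combine free products with the Coxeter
representation, as we do, for a different matrix problem. For freeness, we
combine a lamplighter automaton (compare \cite{SS}) with an encoding of Post's
problem in the manner of Klarner, Birget and Satterfield \cite{KBS}.

Section~\ref{sec:fin}, which can be read independently, proves the finiteness
theorem (Theorem~\ref{thm:finite}). Two ideas make the proof short. First, we
cut the rows and columns of the plane into a hierarchy of segments, each of
which stores its midpoint modulo three. This residue makes the tiles
deterministic at every corner, and it also forces the hierarchy. Second, the
tiles do not draw a space-time diagram. A row or column stands for a whole
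configuration and carries one bit, which claims whether this configuration
leads to halting. A finite automaton running down the hierarchy checks the
claims against each other. The dyadic hierarchy goes back to Robinson, and
passing finite information down a hierarchy to Mozes \cite{Moz}. The closest
earlier work known to us is that of Le Gloannec and Ollinger \cite{LO}, who
enforce two-by-two substitutions with 4-way deterministic tiles. Coloring the
configuration graph of a machine is a familiar device for automatic graphs
(see \cite{BFM}). We use no result from these papers.

\section{Preliminaries}

\paragraph{Automata.}
An \emph{automaton} $\T=(Q,\Sigma,\delta)$ has a finite state set $Q$, a finite
alphabet $\Sigma$ and a set $\delta$ of transitions $q\xrightarrow{a/b}p$ with
$q,p\in Q$ and $a,b\in\Sigma$. It is \emph{bi-deterministic} if a transition
is determined by $(q,a)$ and also by $(q,b)$. It is \emph{bi-reversible} if a
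transition is determined by $(a,p)$ and also by $(b,p)$. It is \emph{complete}
if every pair $(q,a)$ has a transition. A \emph{$G$-automaton} is a complete
bi-deterministic automaton.

\paragraph{Automaton Semigroups.}
Let $\T$ be bi-deterministic. A state $q$ maps a finite or infinite word $u$
to the output $q\circ u$ of the run on $u$ from $q$, if this run exists. These
partial maps generate the semigroup $\Sg(\T)$ and, together with their
inverses, an \emph{automaton-inverse semigroup}, which is a group if $\T$ is a
$G$-automaton. In a state sequence $\bm q\in Q^+$, the rightmost state acts
first. We write $\bm q\circ u$ for the output and, if $u$ is finite,
$\bm q\cdot u$ for the sequence of states reached. The \emph{orbit} of
$\xi\in\Sigma^\omega$ is $Q^*\circ\xi$.

\paragraph{Wang Tiles.}
A \emph{Wang tile} is a unit square with colors $t_W,t_S,t_E,t_N$ on its west,
south, east and north sides. A \emph{tiling} of a subset of $\Z^2$ by a finite
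tile set $\W$ puts a tile on each point so that touching sides have the same
color. By compactness, $\W$ tiles $\Z^2$ if it tiles arbitrarily large
squares. The set $\W$ is \emph{4-way deterministic} if a tile is determined by
the colors of any two adjacent sides. As in \cite{Gil,DRW}, the automaton
$\T(\W)$ has the colors as states and letters, and a transition
$t_W\xrightarrow{t_S/t_N}t_E$ for each tile. Its runs are the rows of tiles.
By definition, it is bi-deterministic and bi-reversible if $\W$ is 4-way
deterministic.

\paragraph{Classical Results.}
Section~\ref{sec:fin} only needs the undecidability of the halting problem on
the empty tape. Section~\ref{sec:rel} uses the normal form in free products
and the following two facts.
\begin{itemize}
\item \emph{Post's Correspondence Problem} (PCP) is undecidable \cite{Post}.
Its input is a finite set $I$ and homomorphisms $f,g\colon I^+\to A^+$, where
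$A=\{a,b\}$. It asks for a \emph{solution}, that is, a word $w\in I^+$ with
$f(w)=g(w)$.
\item The Coxeter group $\langle r_1,\dots,r_d\mid (r_ir_j)^{m_{ij}}\rangle$,
where $m_{ii}=1$ and $m_{ij}=m_{ji}\in\{2,3,\dots,\infty\}$ for $i\ne j$, acts
faithfully on $\mathbb R^d$ by $r_i(e_j)=e_j+2\cos(\pi/m_{ij})\,e_i$
\cite[Sections~5.3 and~5.4]{Hum}.
\end{itemize}

\section{Positive Relations and Freeness}\label{sec:rel}

\paragraph{Positive Relations.}
For a subset $Y$ of a group, let $Y^+$ be the semigroup it generates. The
following lemma turns an equation with factors in a prescribed order into one
with factors in any order.

\begin{lemma}\label{lem:product}
Let $P$ and $N$ be subsets of a group $G$ with $1\notin P^+\cup N^+$. In the
free product $G*\langle t\mid t^3\rangle$, let
\[
  Y=P\;\cup\;Pt^{-1}\;\cup\;tNt^{-1}\;\cup\;tNt .
\]
Then $1\in Y^+$ if and only if $1\in P^+N^+$.
\end{lemma}
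\begin{proof}
If $p_1\cdots p_k\,n_1\cdots n_l=1$ with $k,l\ge1$, $p_i\in P$ and $n_j\in N$,
then
\[
  p_1\cdots p_{k-1}\,(p_kt^{-1})\,(tn_1t^{-1})\cdots(tn_{l-1}t^{-1})\,(tn_lt)=t .
\]
Hence $1=t^3\in Y^+$.

Conversely, write a product of elements of $Y$ as a sequence of factors from
$P$ and $N$ with powers of $t$ between them. If a factor from $N$ is followed
by one from $P$, the power between them is $t^{\pm1}\neq1$. So, after we
multiply out the factors separated by trivial powers, each resulting block
lies in $P^+$, $N^+$ or $P^+N^+$. If $1\notin P^+N^+$, no block is trivial.
The product is then a non-empty reduced word and differs from~$1$.
\end{proof}

\begin{thm}\label{thm:positive}
The following problem is undecidable.
\problem{a $G$-automaton $\T=(Q,\Sigma,\delta)$}
        {does some $\bm q\in Q^+$ act as the identity?}
\end{thm}
\begin{proof}
Let $D$ be the free product of three groups of order two, generated by $r_1$,
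$r_2$ and $r_3$. Setting $a=r_1r_2$ and $b=r_1r_3$ embeds $A^+$ into
$D\setminus\{1\}$. For a PCP instance $f,g$, apply Lemma~\ref{lem:product} to
\[
  G=D\times D,\qquad P=\{(f(i),g(i))\mid i\in I\},\qquad
  N=\{(a^{-1},a^{-1}),(b^{-1},b^{-1})\}.
\]
We obtain a finite set $Y$ with $1\in Y^+$ if and only if the instance has a
solution. The group $G*\langle t\rangle$ lies in $(D\times D)*S_3$, which is a
Coxeter group on eight generators with all $m_{ij}\in\{1,2,3,\infty\}$. Its
faithful representation has integer entries. We may therefore compute $Y$ as a
subset of $\mathrm{GL}_8(\Z)$.

Let $C$ be the largest sum of absolute values in a row of a matrix in $Y$. Put
$\Sigma=\{0,1\}^8$ and $Q=Y\times\{-C,\dots,C\}^8$, with the transitions
\[
  (M,v)\xrightarrow{x/y}(M,v')\qquad\text{whenever}\qquad Mx+v=y+2v'.
\]
The entries of $Mx+v$ lie in $[-2C,2C]$, so every state has exactly one
transition for every input. Since $M$ is invertible modulo $2$, this is a
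$G$-automaton. Read a word $x_0\dots x_{n-1}$ as the vector $\sum_k2^kx_k$
modulo $2^n$. By induction on $n$, the state $(M,v)$ acts as $z\mapsto Mz+v$.
If $(M_1,v_1)\cdots(M_k,v_k)$ acts as the identity, then $M_1\cdots M_k$ is
the identity matrix modulo every $2^n$, and so $1\in Y^+$. Conversely, if
$M_1\cdots M_k=1$, then $(M_1,0)\cdots(M_k,0)$ acts as the identity.
\end{proof}

\paragraph{Freeness for Invertible Automata.}
The carries $v$ above satisfy relations of their own, which makes these
automata unsuitable for the freeness problem. We avoid this by computing with
polynomials. First, we encode PCP in pairs of words.

\begin{lemma}\label{lem:pairs}
From a PCP instance, one can compute an alphabet $C$ and a finite set
$\Pi\subseteq C^+\times C$ with the following property. Two different
sequences over $\Pi$ have the same product in $C^+\times C^+$ if and only if
the instance has a solution.
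\end{lemma}
\begin{proof}
Take new letters $*$, $\triangleright$, $\triangleleft$ and $i'$ for $i\in I$.
Define homomorphisms by $\lambda(x)={*}x$ and $\rho(x)=x{*}$ for $x\in A$, so
that $\lambda(v){*}={*}\rho(v)$ for $v\in A^+$. Let $\Pi$ consist of the pairs
\[
\begin{array}{lll}
  ({\triangleright}\lambda f(i),\,i'), & (\lambda f(i),\,i), &
     ({*}{\triangleleft},\,{\triangleleft}),\\[2pt]
  ({\triangleright}{*}\rho g(i),\,i'), & (\rho g(i),\,i), &
     ({\triangleleft},\,{\triangleleft})
\end{array}
\qquad(i\in I).
\]
Spelling a solution once with the upper and once with the lower row gives two
sequences with the same product.

Conversely, take two different sequences with the same product. Their second
components agree term by term. After cancelling a common prefix, their first
pairs differ, but the first components of these pairs start with the same
letter. So they are the two pairs belonging to some $i'$. Follow the upper one
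by as many pairs $(\lambda f(j),j)$ as its sequence provides, and the lower
one by as many pairs $(\rho g(j),j)$. This gives $w,w'\in I^+$ such that the
first component of the product is
\[
  {\triangleright}\,\lambda f(w)\,x={\triangleright}\,\lambda g(w')\,{*}\,x'.
\]
Here $x$ has no prefix in ${*}A$, and $x'$ has no prefix in $A$. Comparing
the longest prefixes that alternate between $*$ and $A$ after $\triangleright$
yields $f(w)=g(w')$ and $x={*}x'$. The next pairs must therefore be
$({*}{\triangleleft},{\triangleleft})$ and
$({\triangleleft},{\triangleleft})$. Up to the prime, both $w$ and $w'$ are
thus the part of the second component before its first $\triangleleft$. Hence
$w=w'$ is a solution.
\end{proof}

\begin{thm}\label{thm:free}
The following problem is undecidable.
\problem{a $G$-automaton $\T$}{is $\Sg(\T)$ a free semigroup?}
\end{thm}
\begin{proof}
Take $\Pi$ from Lemma~\ref{lem:pairs} and assume $C\subseteq\F_p$ for a prime
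$p$. Consider the $G$-automaton with state set $B=\F_p^2$, alphabet $\F_p^2$
and transitions
\[
  (c,e)\xrightarrow{(x,z)/(x+cz+e,\;z)}(c,x).
\]
Read an infinite word as a pair $(X,Z)$ of power series in $\tau$, and put
$s=1+\tau$. The state $(c,e)$ acts as $(X,Z)\mapsto(sX+cZ+e,Z)$. So the
sequence $(c_0,e_0)\dots(c_{k-1},e_{k-1})$ acts as
\[
  (X,Z)\mapsto\Bigl(s^kX+\sum_i c_is^i\,Z+\sum_i e_is^i,\;Z\Bigr).
\]
This map determines the sequence, so the automaton generates the free
semigroup $B^+$.

Let $Q$ be the set of all $(\bm p,q)\in B^+\times B$ whose $c$-components
spell a pair in $\Pi$. Let $\T$ have the states $Q$, the alphabet
$\F_p^2\times\F_p^2$ and the transitions
\[
  (\bm p,q)\xrightarrow{(y,y')/(\bm p\circ y,\;q\circ y')}
  (\bm p\cdot y,\;q\cdot y').
\]
The target is in $Q$ because $c$-components never change. Then $\T$ is a
$G$-automaton, and $\Sg(\T)$ is the subsemigroup of $B^+\times B^+$ generated
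by $Q$. No element of $Q$ is a product of two elements of $\Sg(\T)$, since
its second component has length one. Thus $\Sg(\T)$ is free if and only if it
is free with basis $Q$.

A relation over $\Pi$ lifts to one over $Q$ by setting every $e$ to $0$. If
there is no relation over $\Pi$, then two sequences over $Q$ with the same
product project to the same sequence over $\Pi$. Their terms then have the
same lengths, so the sequences coincide. Hence $\Sg(\T)$ is free if and only
if the PCP instance has no solution.
\end{proof}

\section{The Finiteness Problem for Invertible, Bi-Reversible Automata}
\label{sec:fin}

Fix a deterministic Turing machine $M$, started on an empty one-sided tape. We
will compute a 4-way deterministic tile set $\W$ that admits no tiling of the
plane if $M$ halts, and a tiling of a quadrant with infinitely many different
rows otherwise.

\paragraph{Checking a Computation with a Finite Automaton.}
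We first express non-halting as a condition on bits attached to the integers.
For $0\le i,j<2^k$ with binary digits $i_{k-1}\dots i_0$ and
$j_{k-1}\dots j_0$, let
\[
  w_k(i,j)=j_{k-1}i_{k-1}\dots j_1i_1j_0i_0 .
\]

\begin{lemma}\label{lem:checker}
One can compute a finite set $K$, a right action of $\{0,1\}^*$ on $K$, and
sets $R(\kappa)\subseteq\{0,1\}^2$ for $\kappa\in K$, with the following
properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $M$ does not halt, there are maps $\sigma\colon\Z^2\to K$ and
$\gamma\colon\Z\to\{0,1\}$ such that, for all $h,i,j\in\Z$ and $a\in\{0,1\}$,
\[
  \sigma(2h+a,j)=\sigma(j,h)\cdot a
  \qquad\text{and}\qquad
  (\gamma(i),\gamma(j))\in R(\sigma(i,j)).
\]
\item If $M$ halts, there is a $k\ge1$ such that no $\kappa\in K$ and
$\alpha,\beta\colon\Z\to\{0,1\}$ satisfy
\[
  (\alpha(i),\beta(j))\in R(\kappa\cdot w_k(i,j))
  \qquad\text{for all }0\le i,j<2^k .
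\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write configurations as finite words over an alphabet $\Gamma$, with the state
attached to the scanned cell and any number of trailing blanks. Write
$u\vdash v$ if $|u|=|v|$ and $v$ follows from $u$ in one step. Halting
configurations have no successor. Take a letter $\#\notin\Gamma$. After adding
dummy letters, we may identify $\Gamma\cup\{\#\}$ with the digits in some base
$2^m$, so that a word $\#u$ denotes a number.

For $u,v\in\Gamma^*$ of equal length, let
$\langle u,v\rangle=w_{m(|u|+1)}(\#u,\#v)$. This word \emph{forbids} the pair
of bits $(c,c')$ in the following three cases:
\begin{enumerate}[label=(\arabic*),noitemsep]
\item $c\ne c'$, and $u=v$ or $u\vdash v$;
\item $c=1$, and $u$ is an initial configuration;
\item $c=0$, and $u$ is a halting configuration.
\end{enumerate}
Binary words of any other form forbid nothing. These conditions are regular,
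because $u$ and $v$ are read in parallel and a step only changes cells at or
next to the head. So we can compute a complete deterministic finite acceptor,
with initial state $z_0$, whose state $z_0\cdot w$ tells which pairs $w$
forbids. We run it on all suffixes at once. Let $K$ be the power set of its
states, let
\[
  \kappa\cdot a=\{z\cdot a\mid z\in\kappa\cup\{z_0\}\},
\]
and let $R(\kappa)$ consist of the pairs forbidden by no state in $\kappa$.

(a) Every integer has a left-infinite binary expansion (with leading ones if
it is negative), and hence one in base $2^m$. Let $\sigma(i,j)$ be the set of
all $z_0\cdot w$, where $w$ is a non-empty finite suffix of
$\dots j_1i_1j_0i_0$. The left-infinite word for $(2h+a,j)$ is the one for
$(j,h)$ followed by $a$, which gives the first condition.

The expansion of $i$ ends in $\#u$ for at most one $u\in\Gamma^*$. Put
$\gamma(i)=1$ if there is such a $u$ and $u\vdash^*u'$ for a halting
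configuration $u'$. Otherwise put $\gamma(i)=0$. If $\langle u,v\rangle$ is a
suffix of $\dots j_1i_1j_0i_0$, then $i$ ends in $\#u$ and $j$ ends in $\#v$.
The pair $(\gamma(i),\gamma(j))$ is not forbidden by~(1) since $M$ is
deterministic, not by~(2) since $M$ does not halt, and not by~(3) by the
definition of $\gamma$.

(b) Let $u_0\vdash\dots\vdash u_n$ be the halting computation, written on
enough tape, and let $k=m(|u_0|+1)$. Suppose that $\kappa,\alpha,\beta$ exist.
As $\kappa\cdot w$ contains $z_0\cdot w$ for every non-empty $w$, the word
$\langle u_r,u_s\rangle$ does not forbid $(\alpha(\#u_r),\beta(\#u_s))$. Now
(1) gives $\alpha(\#u_r)=\beta(\#u_{r+1})=\alpha(\#u_{r+1})$ for all $r<n$.
But (2) gives $\alpha(\#u_0)=0$ and (3) gives $\alpha(\#u_n)=1$, a
contradiction.
\end{proof}

\paragraph{Lines and Segments.}
Let $d_n=2^{\lfloor n/2\rfloor}$. Then $d_{n+2}=2d_n$, and $d_n\bmod3$ is
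non-zero and depends only on $n\bmod 4$. For $n\ge0$ and $i\in\Z$, the
\emph{line} $(n,i)$ is the column $x=(2i-1)d_n$ if $n$ is even, and the row
$y=(2i-1)d_n$ if $n$ is odd. Its \emph{level} is $n$. Every row and column
other than the axes has exactly one level. The \emph{position} of a point on a
line is the coordinate that varies along the line.

The lines of level $n+1$ cut those of level $n$ into segments
(Figure~\ref{fig:grid}). The \emph{segment} $(n,i,j)$ is the part of the line
$(n,i)$ between the positions $(2j-1)d_{n+1}$ and $(2j+1)d_{n+1}$. Its
midpoint is at $2jd_{n+1}$. Two lines can meet in two ways.
\begin{enumerate}[label=(G\arabic*)]
\item Let $i=2h+a$ with $a\in\{0,1\}$. The lines $(n,i)$ and $(n+1,j)$ meet at
the common end of the segments $(n,i,j-1)$ and $(n,i,j)$. This point lies
inside the segment $(n+1,j,h)$, at signed distance $(2a-1)d_n$ from its
midpoint $4hd_n$.
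\item A line of level $n$ meets a perpendicular line of level at least $n+3$
at the midpoint of a segment of level $n$, because $d_{n+3}=2d_{n+1}$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
  \clip (0.3,0.3) rectangle (15.7,7.7);
  \foreach \s/\w in {1/0.3pt,2/0.9pt,4/1.6pt,8/2.4pt}{
    \foreach \p in {1,3,...,15}{
      \foreach \q in {-1,1,...,7}{
        \draw[line width=\w] ({\p*\s},{\q*\s+0.25}) -- ({\p*\s},{(\q+2)*\s-0.25});
        \draw[line width=\w] ({2*\q*\s+0.25},{\p*\s}) -- ({2*(\q+2)*\s-0.25},{\p*\s});
  }}}
\end{tikzpicture}
\caption{The segments for $1\le x\le15$ and $1\le y\le7$. The gaps mark their
ends.}\label{fig:grid}
\end{figure}

\paragraph{The Tile Set.}
A \emph{label} is a tuple $(\ell,\mu,a,c,X)$. It consists of a \emph{level}
$\ell\in\Z/4\Z$, a \emph{midpoint} $\mu\in\Z/3\Z$, a \emph{parity}
$a\in\{0,1\}$, a \emph{bit} $c\in\{0,1\}$ and a \emph{memory} $X$. The memory
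is an array of elements $X_{r,s}\in K$ with $r\in\{0,1,2\}$ and
$s\in\{0,1\}$.

The memory of the segment $(n,i,j)$ is meant to be
$X(i,j)=(\sigma(i-r,j-s))_{r,s}$. We store a window of values so that the
segment $(n+1,j,h)$ in (G1) determines the memories of \emph{both} segments
that end on it. For any memory $X$ and $a,b\in\{0,1\}$, define $X^{a,b}$ by
\[
  X^{a,b}_{r,s}=X_{b+s,\,e}\cdot f,\qquad
  \text{where } a-r=f-2e \text{ with } e,f\in\{0,1\}.
\]
In particular, $X^{a,0}_{0,0}=X_{0,0}\cdot a$. For $\sigma$ as in
Lemma~\ref{lem:checker}(a), we have
$\sigma(2h+a-r,j-b-s)=\sigma(j-b-s,h-e)\cdot f$, and therefore
\begin{equation}\label{eq:memory}
  X(2h+a,\,j-b)=X(j,h)^{a,b}.
\end{equation}

A tile has a \emph{location} $(x,y)\in(\Z/6\Z)^2$ and a label on each side.
The color of a side is its label together with $(x,y)$ for the west and south
sides, $(x+1,y)$ for the east side, and $(x,y+1)$ for the north side. A west
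or east label is \emph{centered} if its midpoint is $x\bmod3$. A south or
north label is \emph{centered} if its midpoint is $y\bmod3$. The set $\W$
consists of all tiles of the following two kinds.
\begin{description}
\item[Crossings.] Opposite sides have equal labels, some label is centered,
and $x$ and $y$ are not both odd.
\item[Junctions of level $\ell\in\Z/4\Z$.] For even $\ell$, the labels are
\[
\begin{array}{ll}
 \text{north:} & (\ell,\;y+d_{\ell+1},\;a,\;c,\;X^{a,0}),\\[2pt]
 \text{south:} & (\ell,\;y-d_{\ell+1},\;a,\;c,\;X^{a,1}),\\[2pt]
 \text{west and east:} & (\ell+1,\;x-(2a-1)d_\ell,\;a',\;c',\;X),
\end{array}
\]
for any $a,a',c,c',X$ with $(c,c')\in R(X_{0,0}\cdot a)$. We say that the
column is \emph{cut} and the row \emph{passes}. For odd $\ell$, exchange $x$
with $y$, north with east, and south with west. If $x$ and $y$ are both odd,
only $\ell=0$ is allowed.
\end{description}
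Clearly, $\W$ is computable from $M$. Every tile has the same parity and the
same bit on opposite sides, so in a tiling each row and each column has one
parity and one bit. Moreover, no label of a junction is centered, because
$3\nmid d_n$. Thus
\begin{equation}\label{eq:test}
  \text{a tile is a crossing if and only if one of its labels is centered.}
\end{equation}

\begin{lemma}\label{lem:det}
The tile set $\W$ is 4-way deterministic.
\end{lemma}
\begin{proof}
The colors of two adjacent sides give the location, one label of the row and
one label of the column. If one of these labels is centered, the tile is a
crossing and the opposite sides repeat them. Otherwise, it is a junction. The
two levels are then $\ell$ and $\ell+1$ modulo $4$, which determines $\ell$.
The label of level $\ell$ gives $a$ and $c$, and the other one gives $a'$,
$c'$ and $X$. These data determine the junction.
\end{proof}

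\paragraph{Tilings and Halting.}
If $M$ does not halt, we can write down a tiling explicitly.

\begin{lemma}\label{lem:model}
If $M$ does not halt, then $\W$ tiles the quadrant $x,y\ge1$ in such a way
that infinitely many different words occur as the south colors of a row.
\end{lemma}
\begin{proof}
Take $\sigma$ and $\gamma$ from Lemma~\ref{lem:checker}(a), and give the
segment $(n,i,j)$ the label
\[
  \bigl(n\bmod4,\;\;2jd_{n+1}\bmod3,\;\;i\bmod2,\;\;\gamma(i),\;\;X(i,j)\bigr).
\]
At the point $(x,y)$, put the tile with location $(x,y)\bmod6$ that carries
the labels of the segments leaving this point in the four directions. Touching
sides match. If the row and the column have levels $n$ and $n+1$ in some
order, the tile is a junction of level $n\bmod4$, by (G1), \eqref{eq:memory}
and Lemma~\ref{lem:checker}(a). If $x$ and $y$ are both odd, we are in this
case with $n=0$. In all other cases, no segment ends at $(x,y)$, and the tile
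is a crossing by (G2).

Now let $1\le m\le k$ and consider the column $x=2^k$. The segment just below
height $2^m$ has midpoint $0$. The segment just below height $2^{k+1}$ has
midpoint $2^{k+1}\not\equiv0\pmod 3$. Hence the rows $y=2,4,8,\dots$ have
pairwise different words of south colors.
\end{proof}

Next, we show that every tiling contains the segments. In a tiling, call a
segment of level $m$ \emph{intact} if there are junctions of level $m\bmod4$
at its ends, a crossing at its midpoint, and one label all along it.

\begin{lemma}\label{lem:structure}
For every $n\ge0$, every tiling of $\Z^2$ by $\W$ has a translate in which
\begin{enumerate}[label=\textnormal{(\roman*)},noitemsep]
\item the tile at $(x,y)$ has location $(x,y)\bmod6$,
\item all segments of level at most $n$ are intact, and
\item the line $(m,i)$ has parity $i\bmod2$ for all $m<n$ and $i\in\Z$.
\end{enumerate}
\end{lemma}
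\begin{proof}
The colors force (i) after a translation. A segment of level $0$ runs from
$(x,y-1)$ to $(x,y+1)$ with $x$ odd and $y$ even, so its ends are junctions of
level $0$. The north label at $(x,y-1)$ has midpoint $y$. By \eqref{eq:test},
the tile at $(x,y)$ is a crossing. This settles $n=0$.

Assume the statement for $n$. Put $d=d_n$, and let $a_i$ be the parity of the
line $(n,i)$. Follow any line $L$ of level $n+1$. At a position not divisible
by $d$, it meets a line of level at most $n-2$, and the tile there is a
crossing by (G2) and (ii). At the position $(2i-1)d$, it passes through a
junction of level $n\bmod 4$. So $L$ carries a single label $\lambda_i$
between the positions $2(i-1)d$ and $2id$. By the definition of a junction,
$\lambda_i$ has level $n+1$ modulo $4$ and midpoint
\[
  (2i-1)d-(2a_i-1)d=2(i-a_i)d \pmod 3 .
\]

Consider the tile at position $2id$. There, $\lambda_i$ is centered if and
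only if $a_i=0$, and $\lambda_{i+1}$ is centered if and only if $a_{i+1}=1$.
If either is centered, the tile is a crossing by \eqref{eq:test}, so the two
labels are equal and both are centered. Hence $a_i=0$ if and only if
$a_{i+1}=1$. In other words, the $a_i$ alternate.

A translation by $6d$ parallel to $L$ shifts the indices of the lines of level
$n$ by $3$. It preserves (i), maps each segment of level at most $n$ to one of
the same level, and shifts the indices of lines of level less than $n$ by even
numbers. Applying it if necessary, we keep (i)--(iii) and obtain
$a_i=i\bmod2$. Since the $a_i$ do not depend on $L$, this choice serves all
lines of level $n+1$.

For even $i$, the tile at position $2id$ is now a crossing. For odd $i$, the
midpoints of $\lambda_i$ and $\lambda_{i+1}$ are $2id-2d$ and $2id+2d$, which
differ modulo $3$. So this tile is a junction that cuts $L$, and its level is
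$n+1$ modulo $4$. The segments of $L$ run from $(4h-2)d$ through $4hd$ to
$(4h+2)d$, so they are intact.
\end{proof}

\begin{prop}\label{prop:halting}
If $M$ halts, then $\W$ does not tile $\Z^2$.
\end{prop}
\begin{proof}
Suppose that there is a tiling. Take $k$ from Lemma~\ref{lem:checker}(b) and
apply Lemma~\ref{lem:structure} with $n=2k$. For $m\le2k$, let $\kappa_m(i,j)$
be the entry with index $(0,0)$ in the memory of the segment $(m,i,j)$. The
junctions at the points in (G1) give
\[
  \kappa_m(2h+a,j)=\kappa_{m+1}(j,h)\cdot a\qquad(m<2k).
\]
Applying this $2k$ times yields $\kappa_0(i,j)=\kappa_{2k}(0,0)\cdot w_k(i,j)$
for $0\le i,j<2^k$. Let $\alpha(i)$ be the bit of the column $(0,i)$ and
$\beta(j)$ the bit of the row $(1,j)$. The junction where they meet requires
$(\alpha(i),\beta(j))\in R(\kappa_0(i,j))$. This contradicts
Lemma~\ref{lem:checker}(b).
\end{proof}

\paragraph{Undecidability of Finiteness.}
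It remains to read the tiles as transitions.

\begin{thm}\label{thm:finite}
The problems
\problem{a bi-reversible and bi-deterministic automaton $\T$}
        {is $\Sg(\T)$ finite?}
and
\problem{a bi-reversible and bi-deterministic automaton $\T=(Q,\Sigma,\delta)$}
        {does some $\xi\in\Sigma^\omega$ have an infinite orbit $Q^*\circ\xi$?}
are undecidable. In particular, one cannot decide whether given states
generate a finite subsemigroup of an automaton-inverse semigroup.
\end{thm}
\begin{proof}
The automaton $\T=\T(\W)$ is computable from $M$. By Lemma~\ref{lem:det}, it
is bi-reversible and bi-deterministic.

Suppose that $M$ does not halt, and let $\xi_y$ be the word of south colors of
the row $y$ in the tiling from Lemma~\ref{lem:model}. This row is a run with
input $\xi_y$ and output $\xi_{y+1}$. So the orbit of $\xi_1$ contains all
$\xi_y$. It is therefore infinite, and so is $\Sg(\T)$.

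Suppose that $M$ halts. By Proposition~\ref{prop:halting} and compactness,
there is an $N$ such that $\W$ tiles no $N\times N$ square. A product of at
least $N$ states is then undefined on every word of length at least $N$, since
the first $N$ runs on its first $N$ letters would tile such a square. All
these products are thus partial maps of the finite set of words shorter than
$N$, and there are only finitely many shorter products. Hence $\Sg(\T)$ is
finite, and so is every orbit.

Either problem would therefore decide whether $M$ halts. The last statement
follows because $\Sg(\T)$ is the subsemigroup generated by $Q$ in the
automaton-inverse semigroup of $\T$.
\end{proof}

By Lemma~\ref{lem:model} and Proposition~\ref{prop:halting}, the 4-way
deterministic set $\W$ tiles the plane if and only if $M$ does not halt. This
is Lukkarila's theorem. As in \cite{DRW}, the automaton $\T(\W)$ is partial,
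and the argument depends on this, since the tiles of a complete automaton
always tile a quadrant. The proof therefore says nothing about the finiteness
problem for automaton groups.

\end{document}
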